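\documentclass[a4paper,10pt,oneside,fleqn]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\hX}{\widehat{\mathcal{X}}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\Rd}{R_{\rm div}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\db}{\,\bar{\mathrm{d}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

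\title[Edwards-Wilkinson limit with rough compressible noise]{Edwards-Wilkinson limit for stochastic advection-diffusion with rough compressible noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the quenched density of a diffusion in a Gaussian velocity field that is white in time. We prove that its diffusively rescaled fluctuations converge to an additive stochastic heat equation whenever the spectral density of the field is bounded and has radial limits at the origin. No smoothness, isotropy, incompressibility or rate of decorrelation is required. The class of initial data, $H^{-1}$, is optimal, and so are the H\"older--Sobolev exponents up to endpoints. For a point mass the limit holds in dimension one and fails in higher dimensions, where we find the true first correction. Without molecular diffusion we show, under a mild extra condition, that the limit holds if an explicit effective variance is finite and that the second moment diverges otherwise. For the Kraichnan model the threshold is the coalescence threshold.
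\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This paper concerns the fluctuations at large scales of the solution of
\begin{equation}\label{eq:spde}
\partial_t\theta+\nabla\cdot(V\circ\theta)=\kappa\Delta\theta,\qquad x\in\R^d,\quad\kappa\ge0,
\end{equation}
where $V$ is a centered Gaussian vector field with
\[
\E[V_i(t,x)V_j(s,y)]=\delta(t-s)Q_{ij}(x-y).
\]
Conditionally on $V$, the solution is the law of a particle that is carried by $V$ and has molecular diffusivity $\kappa$. Given a profile $\varphi$, we start \eqref{eq:spde} from $\theta_0=n^{-d}\varphi(\cdot/n)$ and set
\[
\theta^n_t(x)=n^d\theta_{n^2t}(nx),\qquad \bar\theta_t=\E\theta^n_t,\qquad \cX_n(t)=n^{d/2}(\theta^n_t-\bar\theta_t).
\]

Kotitsas, Luo and Maurelli \cite[Theorem 1.9]{KLM} proved that $\cX_n$ has an Edwards-Wilkinson limit when $\kappa>0$ and $\varphi\in C_c^\infty$. They require that $Q$ be either smooth and compactly supported, or isotropic and divergence-free. In the first case they rely on the local limit theorem of Dunlap and Gu \cite{DG}. They expect that $Q\in C^2$ can replace smoothness and that $\varphi$ can be a point mass \cite[Remarks 1.10, 1.12 and 2.3]{KLM}.

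Drillick and Parekh \cite{DP} then proved Gaussian fluctuations for a broad class of flows of kernels in discrete time, including tilted regimes that we do not consider. They assume exponential decay of spatial correlations and continuity of the two-point kernel in total variation. Their framework includes \eqref{eq:spde} with $\kappa>0$ and smooth compactly supported $Q$. For divergence-free noise on the torus, central limit theorems appear in \cite{GL} and, for randomly advected Navier--Stokes equations, in \cite{DH}. Earlier results for lattice walks include \cite{BRS,Be,BMP,BP}.

We remove the smoothness and decay hypotheses. For $\kappa>0$ the limit holds for every continuous integrable covariance and for many non-integrable ones, such as the compressible Kraichnan covariances. It holds for all $\varphi\in H^{-1}$. The expectation about point masses turns out to be correct for $d=1$ and false for $d\ge2$. We also treat $\kappa=0$, where there is a phase transition.

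The model is set up in \textbf{Section \ref{sec:setup}} and the results are stated in \textbf{Section \ref{sec:results}}. \textbf{Section \ref{sec:apriori}} contains the moment bounds and \textbf{Section \ref{sec:main}} the proof of the main theorem. Point masses are treated in \textbf{Section \ref{sec:dirac}}, the case $\kappa=0$ in \textbf{Section \ref{sec:zero}}, and isotropic fields and optimality in \textbf{Section \ref{sec:iso}}.

\subsection{Notation}
\begin{itemize}
\item We write $x^*$ for the transpose, $x^\circ=x/|x|$, $\langle x\rangle=(1+|x|^2)^{1/2}$ and $e_\xi(x)=e^{i\xi\cdot x}$.
\item The pairing $\langle f,g\rangle=\int f\cdot g$ is bilinear. We set $\widehat f(\xi)=\langle f,e_\xi\rangle$, $\db\xi=(2\pi)^{-d}\dd\xi$ and $\|f\|_{H^s}^2=\int\langle\xi\rangle^{2s}|\widehat f|^2\db\xi$.
\item The norm of $L^p(\R^d)$ is $\|\cdot\|_p$, and that of $L^p(\Omega)$ is $\|\cdot\|_{L^p_\omega}$.
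\item The bracket of a complex martingale is the sum of the brackets of its real and imaginary parts.
\item $T>0$ is fixed. Constants in $\lesssim$ never depend on $n$.
\end{itemize}

\subsection{The Setup and Assumptions}\label{sec:setup}
As in \cite{KLM}, $Q$ is even and $Q(0)=2\nu I_d$ with $\nu>0$. The following assumption is in force throughout.

\begin{assumption}\label{ass:main}
We have $Q=\int R(\eta)e_\eta\db\eta$, where $R$ is even, takes values in the real symmetric nonnegative matrices, and belongs to $L^1\cap L^\infty$. The limit $R_0(\eta)=\lim_{\eps\downarrow0}R(\eps\eta)$ exists for almost every $\eta$.
\end{assumption}

This holds for every continuous $Q\in L^1$, with $R_0=\int Q$. It also holds under either assumption of \cite{KLM}. The spectral density of $\nabla\cdot V$ is $\Rd(\eta)=\eta^*R(\eta)\eta$. We call the noise \emph{incompressible} if $\Rd=0$ a.e., which forces $d\ge2$, and \emph{compressible} otherwise. The next assumption is used only when $\kappa=0$.

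\begin{assumption}\label{ass:zero}
The function $\Rd$ is $C^2$, and $|R|+|\nabla^2\Rd|\le r$ for some bounded, integrable, radially nonincreasing function $r$.
\end{assumption}

Both assumptions hold for Schwartz covariances. They also hold for the Kraichnan model with roughness $\zeta\in(0,2)$ and compressibility $\wp\in[0,1]$,
\begin{equation}\label{eq:kraichnan}
R(\eta)=\langle\eta\rangle^{-d-\zeta}\Big(\frac{1-\wp}{d-1}\big(I_d-\eta^\circ\eta^{\circ*}\big)+\wp\,\eta^\circ\eta^{\circ*}\Big).
\end{equation}
When $d=1$ we take $\wp=1$ and omit the first term. We put
\[
D=\kappa+\nu,\quad \rho=\nu/D,\quad \lambda(\xi)=2D|\xi|^2,\quad P_t=e^{tD\Delta},\quad q_t=P_t\delta_0 .
\]

Let $W$ be the time integral of $V$, and let $\cF_{s,t}$ be generated by its increments on $[s,t]$. We use the two representations
\[
W(\mathrm dt,x)=\sum_j\sigma_j(x)\dd B_j(t)=\int e_\eta(x)\tW(\mathrm dt,\mathrm d\eta).
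\]
Here $\sum_j\sigma_j(x)\sigma_j(y)^*=Q(x-y)$, and the Gaussian measure $\tW$ has intensity $R(\eta)\dd t\db\eta$. If $G_s$ is $\cF_{s,\infty}$-measurable, then $\int\langle G_s,W(\mathrm ds)\rangle$ denotes the backward It\^o integral. Its bracket is $\int\|\cR^{1/2}G_s\|_2^2\dd s$, where $\cR$ is the Fourier multiplier with symbol $R$. We have
\begin{equation}\label{eq:bracket}
\|\cR^{1/2}G\|_2^2\le\min\big(\|R\|_\infty\|G\|_2^2,\ 2\nu\|G\|_1^2\big).
\end{equation}

We read \eqref{eq:spde} in its It\^o form $\mathrm d\theta=D\Delta\theta\dd t-\nabla\cdot(\theta\,W(\mathrm dt))$, and solve it by Wiener chaos. Set
\[
\sS^0_{s,t}=P_{t-s},\qquad \sS^{k+1}_{s,t}\phi=\int_s^tP_{\tau-s}\big(\nabla\sS^k_{\tau,t}\phi\cdot W(\mathrm d\tau)\big).
\]
Since $\nu\le D$, the following result applies for all $\kappa\ge0$.

\begin{theorem}[Le Jan and Raimond {\cite[Theorem 3.2]{LJR}}]\label{thm:LJR}
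For $\phi\in L^2$, the series $\sS_{s,t}\phi=\sum_k\sS^k_{s,t}\phi$ converges in mean square and $\E|\sS_{s,t}\phi|^2\le P_{t-s}|\phi|^2$. We have $\sS_{\tau,s}\sS_{s,t}=\sS_{\tau,t}$. The operators $\sS_{s,t}$ preserve positivity, and their extensions to bounded functions map $1$ to $1$.
\end{theorem}

The solution is given by $\langle\theta_t,\phi\rangle=\langle\theta_0,\sS_{0,t}\phi\rangle$. Write $u^b_{s,t}=\sS_{s,t}e_b$, so that $|u^b_{s,t}|\le1$. The $k$th chaos of $u^b_{s,t}$ is
\begin{equation}\label{eq:chaos}
u^{b,k}_{s,t}(x)=\int e_{\xi_k}(x)\prod_{j=0}^ke^{-D|\xi_j|^2(t_j-t_{j+1})}\prod_{j=1}^ki\xi_{j-1}\cdot\tW(\mathrm dt_j,\mathrm d\eta_j),
\end{equation}
where $t=t_0>t_1>\dots>t_{k+1}=s$ and $\xi_j=b+\eta_1+\dots+\eta_j$. The $k$th chaos $\widehat\theta^{(k)}_t(b)$ of $\widehat\theta_t(b)$ is obtained by taking $s=0$ and replacing $e_{\xi_k}(x)$ by $\widehat\theta_0(\xi_k)$. We use this as the definition when $\theta_0$ is a finite measure, or when $\kappa>0$ and $\theta_0\in H^{-1}$. The series converges by \textbf{Section \ref{sec:apriori}}. Isolating the latest or the earliest time in \eqref{eq:chaos} gives
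\begin{align}
\mathrm d\widehat\theta^{(k+1)}_t(b)&=-D|b|^2\widehat\theta^{(k+1)}_t(b)\dd t+\int\widehat\theta^{(k)}_t(b+\eta)\,ib\cdot\tW(\mathrm dt,\mathrm d\eta),\label{eq:forward}\\
\widehat\theta^{(k+1)}_t(b)&=\int_0^t\big\langle P_s\theta_0\,\nabla u^{b,k}_{s,t},W(\mathrm ds)\big\rangle.\label{eq:backward}
\end{align}
The sum of \eqref{eq:forward} over $k$ is the Fourier transform of the It\^o equation. Conversely, \eqref{eq:forward} determines the chaos components of any square-integrable solution adapted to $W$. Hence $\theta$ is the solution studied in \cite{KLM}, and $\bar\theta_t=P_t\varphi$.

It remains to define the effective covariance. Consider the kernel
\[
K(b,a)=\frac{b^*R(a-b)b}{2D|b|^2},\qquad\text{which satisfies}\quad\int K(b,a)\db a=\rho,
\]
and let $K^k$ be its iterates with respect to $\db a$. Set
\begin{equation}\label{eq:Sigma}
\Gamma(\eta)=\sum_{k\ge1}K^k(\eta,0),\qquad \Sigma=\int R(\eta)\Gamma(\eta)\db\eta,\qquad \cV(\xi)=R_0(\xi)+\Sigma .
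\end{equation}
Then $\Sigma=0$ if and only if the noise is incompressible. If $\kappa>0$, then $\Gamma\le\|R\|_\infty/2\kappa$ and $\Sigma$ is finite. If $\kappa=0$, then $\Tr\Sigma=\int\Gamma\Tr R\db\eta$ may be infinite. When it is finite, $V_{\rm eff}$ denotes the Fourier multiplier with symbol $\cV^{1/2}$, and $\cU$ is the solution of
\begin{equation}\label{eq:limit}
\partial_t\cU=D\Delta\cU+\nabla\cdot(\bar\theta\,V_{\rm eff}\dot{\mathcal W}),\qquad\cU(0)=0,
\end{equation}
where $\dot{\mathcal W}$ is an $\R^d$-valued space-time white noise.

\subsection{Main Results and Outline of the proof}\label{sec:results}

\begin{theorem}\label{thm:main}
Let $\kappa>0$ and $\gamma\in[0,1/2)$. Under \textbf{Assumption \ref{ass:main}}, $\cX_n$ converges in law to $\cU$
\begin{itemize}
\item[(i)] in $C([0,T];H^{-\alpha})$, if $\varphi\in H^{-1}$ and $\alpha>d/2+1$;
\item[(ii)] in $C^\gamma([0,T];H^{-\alpha})$, if $\varphi\in L^2$ and $\alpha>d/2+2\gamma$;
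\item[(iii)] in $C^\gamma([0,T];H^{-\alpha})$, if the noise is incompressible, $\varphi\in H^1$ and $\alpha>d/2-1+2\gamma$.
\end{itemize}
\end{theorem}

\begin{remark}
In the smooth case, $\Gamma$ is the spectral density of $\Psi-1$, where $\Psi$ is the stationary solution of \cite{DG}. Indeed, in the notation of \textbf{Section \ref{sec:apriori}}, the centered solution started from $1$ has spectral density $p_t(\cdot,0)\uparrow\Gamma$. Thus $\cV=\int\E[\Psi(0,0)\Psi(0,z)]Q(z)\dd z$, as in \cite{KLM}.
\end{remark}

The condition $\varphi\in H^{-1}$ and the exponents in (ii) and (iii) cannot be improved, apart from endpoints.

\begin{proposition}\label{prop:sharp}
Let $\kappa>0$. Suppose that the noise is compressible, or that it is incompressible and $R_0(\xi)=c(I_d-\xi^\circ\xi^{\circ*})$ with $c>0$.
\begin{itemize}
\item[(a)] If $\varphi$ is a finite measure outside $H^{-1}$, then $\E\|\cX_n(t)\|_{H^{-\alpha}}^2\to\infty$ for all $t>0$ and all $\alpha$.
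\item[(b)] Let $0\ne\varphi\in L^2$ and $\gamma\in(0,1/2)$. In the compressible case, almost surely $\cU\notin C^\gamma([0,T];H^{-\alpha}_{\rm loc})$ if $\alpha<d/2+2\gamma$. In the incompressible case, almost surely $\cU\notin C^\gamma([0,T];H^{-\alpha})$ if $\alpha<d/2-1+2\gamma$.
\end{itemize}
\end{proposition}

\begin{remark}
The theorem of \cite{KLM} is stated for all $\alpha>d/2$ and $\gamma<1/2$. For incompressible noise this range is contained in (iii). For compressible noise, (b) shows that it must be restricted. The increment estimate \cite[Lemma 2.9]{KLM} yields $\alpha>d/2+2\gamma$.
\end{remark}

Since $\delta_0\in H^{-1}(\R)$, part (i) covers a particle started from a point when $d=1$. In higher dimensions the fluctuations are larger and have rank $d$.

\begin{theorem}\label{thm:dirac}
Let $\kappa>0$, $\varphi=\delta_0$, $t>0$ and $\alpha>d/2+1$.
\begin{itemize}
\item[(i)] If $d\ge3$, the quenched mean $\int x\,\theta_s(\mathrm dx)$ converges in $L^2(\Omega)$, as $s\to\infty$, to a random vector $Z\not\equiv0$, and
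\[
n(\theta^n_t-q_t)\to-Z\cdot\nabla q_t\quad\text{in }L^2(\Omega;H^{-\alpha}).
\]
\item[(ii)] If $d=2$, then, jointly for finitely many $t$,
\[
\frac{n}{\sqrt{\log n}}(\theta^n_t-q_t)\to-Z\cdot\nabla q_t\quad\text{in law in }H^{-\alpha}.
\]
Here $Z$ is centered Gaussian with covariance $\bar\cV/(4\pi D)$, and $\bar\cV$ is the average of $\cV$ over the unit circle.
\end{itemize}
In particular $\cX_n(t)$ is not tight if $d\ge3$, or if $d=2$ and $\cV\not\equiv0$.
\end{theorem}

Corrections of these orders are known for lattice walks with weak disorder \cite{Be,BMP}. We turn to pure advection.

\begin{theorem}\label{thm:zero}
Let $\kappa=0$ and suppose that \textbf{Assumptions \ref{ass:main}} and \textbf{\ref{ass:zero}} hold. Let $0\ne\varphi\in L^1\cap L^2$ and $\alpha>d/2+1$.
\begin{itemize}
\item[(i)] If $\Tr\Sigma<\infty$, in particular if the noise is incompressible, then $\cX_n$ is bounded in $L^2(\Omega;C([0,T];H^{-\alpha}))$ and converges in law to $\cU$ in $C([0,T];H^{-\alpha})$.
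\item[(ii)] If $\Tr\Sigma=\infty$, then $\E\|\cX_n(t)\|_{H^{-\alpha}}^2\to\infty$ for every $t>0$.
\end{itemize}
\end{theorem}

For isotropic $Q$ the criterion is explicit. Write
\[
2DI_d-Q(z)=A_L(|z|)z^\circ z^{\circ*}+A_N(|z|)(I_d-z^\circ z^{\circ*})
\]
and
\[
w(z)=\frac{2D}{A_L(|z|)}\exp\Big(-(d-1)\int_{|z|}^\infty\frac{A_N(s)-A_L(s)}{A_L(s)}\frac{\mathrm ds}{s}\Big).
\]

\begin{proposition}\label{prop:iso}
Let $Q$ be isotropic. If $\kappa>0$, then $\Sigma=\int Q(w-1)\dd z$. If $\kappa=0$, then $\Tr\Sigma<\infty$ if and only if $w$ is integrable near the origin. For \eqref{eq:kraichnan} this happens if and only if $\wp<d/\zeta^2$.
\end{proposition}

\begin{remark}
The range $\wp\ge d/\zeta^2$ is the strongly compressible phase of Gaw\c edzki and Vergassola \cite{GV}, in which particles coalesce; see also \cite{LJR}. In that phase we prove only the divergence of the second moment. We do not identify another scaling limit.
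\end{remark}

The proof differs from that of \cite{KLM} in using the backward representation \eqref{eq:backward}. The backward equation obeys a maximum principle and an energy estimate even for rough compressible noise, so no estimate on correlation functions of order higher than two is needed. Second moments are governed by a jump process in frequency space with kernel $K$, which is a form of Kraichnan's closed spectral equation \cite{Kr}. Each chaos is shown to be asymptotically Gaussian by a two-scale expansion of $\nabla u$, as in stochastic homogenization. For $\kappa>0$ the tail of the chaos series is geometric. For $\kappa=0$ we control it by combining positivity in frequency space with positivity in physical space.

\section{Proofs}

\subsection{Second moments and a priori estimates}\label{sec:apriori}
For $k\ge1$ define
\[
p^k_t(b,a)=\int\P\Big(\sum_{j<k}\tau_j\le t<\sum_{j\le k}\tau_j\Big)\prod_{j=1}^kK(\xi_{j-1},\xi_j)\db\xi_1\cdots\db\xi_{k-1}.
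\]
Here $\xi_0=b$, $\xi_k=a$, and $\tau_0,\dots,\tau_k$ are independent exponential variables with rates $\lambda(\xi_j)$. This is the transition density, after exactly $k$ jumps, of the process with jump rate $\lambda$ and jump kernel $K$. Put $p_t=\sum_{k\ge1}p^k_t$, so that $\int p_t(b,a)\db a\le1$.

Let $\cX_n^{(k)}$, $\cX_n^{\le N}$ and $\cX_n^{>N}$ be the projections of $\cX_n$ on the indicated chaoses. The It\^o isometry in \eqref{eq:chaos} gives
\begin{equation}\label{eq:var}
\E|\hX^{(k)}_n(t,\xi)|^2=\int p^k_{n^2t}(\xi/n,\beta/n)\,|\widehat\varphi(\beta)|^2\db\beta .
\end{equation}

\begin{lemma}\label{lem:kernel}
For $\kappa\ge0$ and $k\ge1$ we have $K^k\le\rho^{k-1}\|R\|_\infty/2D$ and
\[
p^k_t(b,a)\le K^k(b,a)\min\Big(1,\frac{|b|^2}{|a|^2}\Big),\qquad\int_0^\infty p^k_t(b,a)\dd t=\frac{K^k(b,a)}{\lambda(a)}.
\]
\end{lemma}

\begin{proof}
The first bound follows from $K\le\|R\|_\infty/2D$ and $\int K\db a=\rho$. The probability in the definition of $p^k_t$ equals $1/\lambda(a)$ times the density of $\tau_0+\dots+\tau_k$ at $t$. That density has integral one. It is also at most $\lambda(b)$, because it is a convolution with the density of $\tau_0$.
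\end{proof}

By \eqref{eq:forward}, $\mathrm d\hX_n(t,\xi)=-D|\xi|^2\hX_n(t,\xi)\dd t+\mathrm dM_n(t,\xi)$, where the martingale $M_n(\cdot,\xi)$ has bracket density
\begin{equation}\label{eq:m}
m_n(t,\xi)=\int\big|n^{d/2}\widehat{\bar\theta}_t(\xi+n\eta)+\hX_n(t,\xi+n\eta)\big|^2\,\xi^*R(\eta)\xi\db\eta .
\end{equation}
The same holds for $\cX_n^{\le N}$, with $\cX_n^{\le N-1}$ in \eqref{eq:m}. By subtraction, $X_t=\hX_n^{>N}(t,\xi)$ also solves $\mathrm dX=-D|\xi|^2X\dd t+\mathrm dM$ for a martingale $M$, with $X_0=0$. Variation of constants gives $\sup|X|\le2\sup|M|$. Doob's inequality and It\^o's formula then yield
\begin{equation}\label{eq:doob}
\E\sup_{t\le T}|X_t|^2\le16\,\E|M_T|^2=16\Big(\E|X_T|^2+2D|\xi|^2\int_0^T\E|X_t|^2\dd t\Big).
\end{equation}

\begin{lemma}\label{lem:tail}
If $\kappa>0$ and $\alpha>d/2+1$, then for all $N\ge0$
\[
\E\sup_{t\le T}\|\cX_n^{>N}(t)\|_{H^{-\alpha}}^2\lesssim\rho^N\|\varphi\|_{H^{-1}}^2 .
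\]
\end{lemma}

\begin{proof}
We have $\sum_{k>N}K^k\le\rho^N\|R\|_\infty/2\kappa$. By \eqref{eq:var} and \textbf{Lemma \ref{lem:kernel}}, the right side of \eqref{eq:doob} is at most a constant times
\[
\rho^N\int\Big(\min\Big(1,\frac{|\xi|^2}{|\beta|^2}\Big)+|\xi|^2\min\Big(T,\frac1{|\beta|^2}\Big)\Big)|\widehat\varphi(\beta)|^2\db\beta\lesssim\rho^N\langle\xi\rangle^2\|\varphi\|_{H^{-1}}^2 .
\]
Integrate against $\langle\xi\rangle^{-2\alpha}$.
\end{proof}

\begin{lemma}\label{lem:moments}
If $\kappa>0$ and $p<\infty$, then $\|\hX_n(t,\xi)\|_{L^p_\omega}\lesssim_p\|\varphi\|_2$, uniformly in $t$ and $\xi$. For $\kappa\ge0$, the same holds for $\cX_n^{\le N}$ with a constant depending on $N$.
\end{lemma}

\begin{proof}
The second claim follows from \eqref{eq:var}, \textbf{Lemma \ref{lem:kernel}} and hypercontractivity.

For the first, let $\psi_s=P_s(\theta_0^2)$, so that $|P_s\theta_0|^2\le\psi_s$. For a deterministic bounded $\phi$ put
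\[
c_k=\E\int_0^s\!\!\int\psi_\tau|\nabla\sS^k_{\tau,s}\phi|^2\dd x\dd\tau .
\]
Differentiating $P_\tau|P_{s-\tau}F|^2$ in $\tau$ shows that
\[
2D\int_0^sP_\tau|\nabla P_{s-\tau}F|^2\dd\tau\le P_s|F|^2 .
\]
With $F=\phi$ this gives $2Dc_0\le\|\theta_0\|_2^2\|\phi\|_\infty^2$. Next apply the It\^o isometry to $\nabla\sS^{k+1}_{\tau,s}\phi$, and use the same inequality on $[0,s']$ with $F=\sigma_j\cdot\nabla\sS^k_{s',s}\phi$. Since $\sum_j|\sigma_j\cdot v|^2=2\nu|v|^2$, we get $c_{k+1}\le\rho c_k$. This is the computation of \cite[Section 3]{LJR}. Hence $\sum_kc_k\le\|\theta_0\|_2^2\|\phi\|_\infty^2/2\kappa$.

Let $a_s=\int\psi_s|\nabla u^b_{s,t}|^2\dd x$. We have $u^b_{\tau,t}=\sS_{\tau,s}u^b_{s,t}$ and $|u^b_{s,t}|\le1$. By independence,
\[
\E\Big[\int_0^sa_\tau\dd\tau\,\Big|\,\cF_{s,t}\Big]\le c:=\frac{\|\theta_0\|_2^2}{2\kappa}.
\]
Successive conditioning, as in Khas'minskii's lemma, gives $\E(\int_0^ta_s\dd s)^m\le m!\,c^m$. By \eqref{eq:backward} and \eqref{eq:bracket}, $\widehat\theta_t(b)-\E\widehat\theta_t(b)$ is a backward stochastic integral with bracket at most $\|R\|_\infty\int_0^ta_s\dd s$. The claim follows from the Burkholder--Davis--Gundy (BDG) inequality and $\|\theta_0\|_2=n^{-d/2}\|\varphi\|_2$.
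\end{proof}

\begin{lemma}\label{lem:incr}
Let $p\in[2,\infty)$ and $\gamma\in[0,1/2]$. The bound
\begin{equation}\label{eq:incr}
\big\|\,\|\cX_n(t)-\cX_n(s)\|_{H^{-\alpha}}\big\|_{L^p_\omega}\lesssim|t-s|^\gamma,\qquad s,t\in[0,T],
\end{equation}
holds in each of the following cases:
\begin{itemize}
\item[(a)] $\kappa>0$, $\varphi\in L^2$ and $\alpha>d/2+2\gamma$;
\item[(b)] $\kappa\ge0$, $\varphi\in L^2$ and $\alpha>d/2+2\gamma$, with $\cX_n^{\le N}$ in place of $\cX_n$;
\item[(c)] $\kappa>0$, the noise is incompressible, $\varphi\in H^1$ and $\alpha>d/2-1+2\gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
In cases (a) and (b), \eqref{eq:m} and \textbf{Lemma \ref{lem:moments}} give $\|m_n(t,\xi)\|_{L^{p/2}_\omega}\lesssim|\xi|^2$. Hence the increment of the Fourier mode $\xi$ has $L^p_\omega$ norm
\[
\lesssim\min\big(1,\ |\xi|^2|t-s|+|\xi||t-s|^{1/2}\big)\lesssim|\xi|^{2\gamma}|t-s|^\gamma .
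\]
Minkowski's inequality gives \eqref{eq:incr}.

In case (c), let $y=\theta^n-\bar\theta=n^{-d/2}\cX_n$ and $Y=\sup_{t\le T}\big\|\|y_t\|_2^2\big\|_{L^p_\omega}$. The equation is coercive, so $\theta^n$ is its variational solution in $C_tL^2\cap L^2_tH^1$ \cite{RL}. It satisfies $\|\theta^n_t\|_2\le\|\varphi\|_2$, and thus $Y<\infty$. Since $R(\eta)\eta=0$, we have $\xi^*R(\eta)\xi=(\xi+n\eta)^*R(\eta)(\xi+n\eta)$. Using this for the term containing $\bar\theta$ in \eqref{eq:m}, we find
\begin{equation}\label{eq:minc}
m_n(t,\xi)\lesssim1+|\xi|^2\int|\hX_n(t,\xi+n\eta)|^2|R(\eta)|\db\eta\lesssim1+|\xi|^2\|y_t\|_2^2 .
\end{equation}
By BDG,
\begin{equation}\label{eq:modeinc}
\big\||\hX_n(t,\xi)|^2\big\|_{L^p_\omega}\lesssim\langle\xi\rangle^{-2}+Y .
\end{equation}

The $\sigma_j$ are divergence-free, so It\^o's formula gives
\[
\mathrm d\|y\|_2^2=\big(2\nu\|\nabla y+\nabla\bar\theta\|_2^2-2D\|\nabla y\|_2^2\big)\dd t+\mathrm d\mathcal M\le\big(C-\kappa\|\nabla y\|_2^2\big)\dd t+\mathrm d\mathcal M.
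\]
The martingale $\mathcal M$ has bracket density at most $8\nu\|y\nabla\bar\theta\|_1^2\lesssim\|y\|_2^2$. For $L=\delta n$ with $\delta\le1$, we have
\[
\|\nabla y\|_2^2\ge L^2\|y\|_2^2-L^2n^{-d}\int_{|\xi|\le L}|\hX_n|^2\db\xi .
\]
Variation of constants at rate $\kappa L^2$, BDG and \eqref{eq:modeinc} therefore give
\[
Y\le C\big(L^{-2}+n^{-2}\log(2n)+\delta^dY+L^{-1}Y^{1/2}\big),
\]
with $C$ independent of $\delta$. Taking $\delta$ small, we obtain $Y\lesssim n^{-2}\log(2n)$.

Fix $\eps\in(0,1)$ and let $\alpha_0=d/2-1+\eps>0$. We split the frequency integrals at $|\xi|=n$. On $|\xi|\le n$ we use \eqref{eq:modeinc} and the last bound in \eqref{eq:minc}. On $|\xi|>n$ we use the middle bound in \eqref{eq:minc} and $\int|\hX_n|^2\db\xi=n^d\|y\|_2^2$. This gives
\[
\big\|\|\cX_n(t)\|_{H^{-\alpha_0}}^2\big\|_{L^p_\omega}+\Big\|\int\langle\xi\rangle^{-2\alpha_0-2}m_n(t,\xi)\db\xi\Big\|_{L^p_\omega}\lesssim1+n^{2-2\eps}Y\lesssim1 .
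\]
Now $\cX_n(t)-\cX_n(s)=(P_{t-s}-I)\cX_n(s)+\int_s^tP_{t-\tau}\dd M_n(\tau)$. Hence \eqref{eq:incr} holds for $(\alpha,\gamma)=(\alpha_0,0)$ and for $(\alpha_0+1,1/2)$. Interpolation finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:main}
Until further notice we allow any $\kappa\ge0$. We first define the chaos components of the stationary corrector gradient. Let $\Phi^0=I_d$. For $k\ge1$ and a vector $v$, let
\[
\Phi^k(s,x)v=\int i\xi_ke_{\xi_k}(x)\prod_{j=1}^ke^{-D|\xi_j|^2(t_j-t_{j+1})}\,\big(v\cdot\tW(\mathrm dt_1,\mathrm d\eta_1)\big)\prod_{j=2}^ki\xi_{j-1}\cdot\tW(\mathrm dt_j,\mathrm d\eta_j),
\]
where $\infty>t_1>\dots>t_{k+1}=s$ and $\xi_j=\eta_1+\dots+\eta_j$. This is a real, space-time stationary matrix field, and $\Phi^k(s,\cdot)$ is $\cF_{s,\infty}$-measurable. For real $v$, the spatial spectral density of $\Phi^kv$ is $\mathfrak s_k(a)\,a^\circ a^{\circ*}$, where
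\[
\mathfrak s_k(a)=\frac1{2D}\int v^*R(\eta)v\,K^{k-1}(\eta,a)\db\eta
\]
and $K^0$ is the identity. Since $a^{\circ*}R(a)a^\circ=2DK(a,0)$, it follows that
\begin{equation}\label{eq:Phi}
\E|\Phi^kv|^2=\rho^k|v|^2,\qquad\E|\cR^{1/2}\Phi^kv|^2=v^*\Sigma_kv,\qquad\Sigma_k:=\int R(\eta)K^k(\eta,0)\db\eta .
\end{equation}

\begin{lemma}\label{lem:twoscale}
Fix $\xi\ne0$ and $k\ge0$. The quantity
\[
\epsilon^k_n(\tau)=\E\big|n\nabla u^{\xi/n,k}_{s,s+n^2\tau}(x)-e^{-D|\xi|^2\tau}e_{\xi/n}(x)\,\Phi^k(s,x)i\xi\big|^2
\]
does not depend on $(s,x)$ and is at most $4\rho^k|\xi|^2$. It tends to zero locally uniformly in $\tau>0$.
\end{lemma}

\begin{proof}
The quantity vanishes for $k=0$, so let $k\ge1$. The point $x$ enters both chaos kernels through the same factor of modulus one. We may thus take $s=0$ and $x=0$. Let $\tau_n\to\tau>0$. In the variables $(t_j,\eta_j)$, the kernel of $n\nabla u^{\xi/n,k}_{0,n^2\tau_n}(0)$ converges a.e.\ to that of $e^{-D|\xi|^2\tau}\Phi^k(0,0)i\xi$. Its squared norm is
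\[
|\xi|^2\int\mathbf 1_{t_1<n^2\tau_n}e^{-2D|\xi|^2(\tau_n-t_1/n^2)}\prod_{j=1}^kK(\xi_{j-1},\xi_j)\lambda(\xi_j)e^{-\lambda(\xi_j)(t_j-t_{j+1})}\dd t_j\db\eta_j,
\]
where $\xi_j=\xi/n+\eta_1+\dots+\eta_j$. The product has integral $\rho^k$, which together with \eqref{eq:Phi} gives the stated bound.

The factor $K(\xi_0,\xi_1)=\xi^{\circ*}R(\eta_1)\xi^\circ/2D$ does not depend on $n$. The product converges a.e.\ to a function that again has integral $\rho^k$, so it converges in $L^1$ by Scheff\'e's lemma. The squared norm therefore tends to $|\xi|^2\rho^ke^{-2D|\xi|^2\tau}$, which is the squared norm of the limit. Convergence a.e.\ and convergence of norms imply convergence in $L^2$.
\end{proof}

Let $1\le N\le\infty$, where $N=\infty$ is allowed only if $\kappa>0$. Put
\[
\Phi_N=\sum_{k<N}\Phi^k,\qquad\cV_N=R_0+\sum_{1\le k<N}\Sigma_k .
\]
For a vector field $g\in L^2([0,T]\times\R^d)$, define
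\[
I^N_n(g)=n^{-d/2-1}\int_0^{n^2T}\big\langle\Phi_N(s,\cdot)\,g(s/n^2,\cdot/n),W(\mathrm ds)\big\rangle .
\]
We use the same letters for the symbols $R_0$, $\cV_N$ and their Fourier multipliers.

\begin{lemma}\label{lem:clt}
The bracket of $I_n^N(g)$ converges in $L^1(\Omega)$ to $\int_0^T\|\cV_N^{1/2}g_s\|_2^2\dd s$. For real $g$, $I_n^N(g)$ converges in law to a centered Gaussian variable with this variance.
\end{lemma}

\begin{proof}
It suffices to consider real $g$. Write $F^{[n]}(s,x)=F(n^2s,nx)$, and let $\cR_n$ have symbol $R(\cdot/n)$. The bracket is the squared norm of $\cR_n^{1/2}(\Phi_N^{[n]}g)$ in $L^2([0,T]\times\R^d)$. With $\Theta=\cR^{1/2}(\Phi_N-I_d)$, we claim that
\begin{equation}\label{eq:comm}
\cR_n^{1/2}(\Phi_N^{[n]}g)-R_0^{1/2}g-\Theta^{[n]}g\to0\quad\text{in }L^2(\Omega\times[0,T]\times\R^d).
\end{equation}
By dominated convergence, $\cR_n^{1/2}g\to R_0^{1/2}g$. For the remaining part we may take $g=hv$ with $h$ scalar and $v$ constant. Its squared norm is then at most
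\[
\int_0^T\!\!\iint\big|R^{1/2}(a+\beta/n)-R^{1/2}(a)\big|^2\sum_{1\le k<N}\mathfrak s_k(a)\,|\widehat h_s(\beta)|^2\db a\db\beta\dd s .
\]
This tends to zero, because $R$ is bounded, $\sum_k\mathfrak s_k$ is integrable, and translations are continuous in $L^1_{\rm loc}$. This proves \eqref{eq:comm}.

If $F$ is an integrable stationary functional of $W$ and $h\in L^1([0,T]\times\R^d)$, then $\int hF^{[n]}\to\E F\int h$ in $L^1(\Omega)$. For indicators of boxes this is the ergodic theorem for time shifts, whose error does not depend on $x$. The general case follows by density. We apply this to the terms of $|R_0^{1/2}g+\Theta^{[n]}g|^2$. Since $\E\Theta=0$ and $\E\Theta^*\Theta=\sum_{1\le k<N}\Sigma_k$ by \eqref{eq:Phi}, the first assertion follows. The second is the central limit theorem for continuous martingales, applied in reversed time.
\end{proof}

Let $\cU_N$ solve \eqref{eq:limit} with $\cV_N$ in place of $\cV$. Then
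\begin{equation}\label{eq:Uvar}
\E|\widehat\cU_N(t,\xi)|^2=\int\xi^*\cV_N(\beta-\xi)\xi\int_0^te^{-2D|\xi|^2(t-s)-2D|\beta|^2s}\dd s\,|\widehat\varphi(\beta)|^2\db\beta .
\end{equation}

\begin{proposition}\label{prop:trunc}
Let $\kappa\ge0$, $N<\infty$, $\varphi\in L^2$ and $\alpha>d/2$. Then $\cX_n^{\le N}\to\cU_N$ in law in $C([0,T];H^{-\alpha})$, and $\E|\hX^{\le N}_n(t,\xi)|^2\to\E|\widehat\cU_N(t,\xi)|^2$.
\end{proposition}

\begin{proof}
Put $g^{t,\phi}_s=\mathbf 1_{s<t}\,\bar\theta_s\nabla P_{t-s}\phi$. By \eqref{eq:backward} and \eqref{eq:bracket},
\[
\E\big|\hX_n^{\le N}(t,\xi)-I^N_n(g^{t,e_\xi})\big|^2\le\|R\|_\infty\sum_{k<N}\int_0^t\|\bar\theta_s\|_2^2\,\epsilon^k_n(t-s)\dd s .
\]
By \textbf{Lemma \ref{lem:twoscale}}, this is $O(|\xi|^2)$ and tends to zero. Superposing plane waves, we get $\langle\cX_n^{\le N}(t),\phi\rangle-I^N_n(g^{t,\phi})\to0$ in $L^2(\Omega)$ for every Schwartz function $\phi$. The map $I_n^N$ is linear. Hence \textbf{Lemma \ref{lem:clt}} gives the joint convergence in law of finitely many such pairings, and the convergence of their second moments and those of the Fourier modes.

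By \textbf{Lemma \ref{lem:moments}} and dominated convergence,
\[
\E\|\cX_n^{\le N}(t)\|_{H^{-\alpha}}^2\to\E\|\cU_N(t)\|_{H^{-\alpha}}^2 .
\]
In an orthonormal basis of Schwartz functions, the second moment of each coordinate also converges. The tails of the expansion are thus uniformly small, and $\cX_n^{\le N}(t)$ is tight in $H^{-\alpha}$. Equicontinuity in time follows from \textbf{Lemma \ref{lem:incr}}(b) and Kolmogorov's criterion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) Define $\varphi_L\in L^2$ by $\widehat\varphi_L=\widehat\varphi\,\mathbf 1_{|\beta|\le L}$, and indicate the initial profile in brackets. By linearity and \textbf{Lemma \ref{lem:tail}},
\[
\E\sup_{t\le T}\big\|\cX_n[\varphi]-\cX_n^{\le N}[\varphi_L]\big\|_{H^{-\alpha}}^2\lesssim\|\varphi-\varphi_L\|_{H^{-1}}^2+\rho^N\|\varphi\|_{H^{-1}}^2 .
\]
The inequality in \eqref{eq:doob} also applies to the limit equations, driven by one white noise. Since $\int_0^T\|P_s\varphi\|_2^2\dd s\lesssim\|\varphi\|_{H^{-1}}^2$, it gives
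\begin{equation}\label{eq:Uapprox}
\E\sup_{t\le T}\big\|\cU[\varphi]-\cU_N[\varphi_L]\big\|_{H^{-\alpha}}^2\lesssim\|\varphi-\varphi_L\|_{H^{-1}}^2+\|\cV^{1/2}-\cV_N^{1/2}\|_\infty^2\|\varphi\|_{H^{-1}}^2 .
\end{equation}
Both right sides tend to zero as $N,L\to\infty$, uniformly in $n$. \textbf{Proposition \ref{prop:trunc}} now proves (i).

(ii), (iii) By \textbf{Lemma \ref{lem:incr}} and Kolmogorov's criterion, $\cX_n$ is bounded in probability in $C^{\gamma_1}([0,T];H^{-\alpha_1})$ for some $\gamma_1>\gamma$ and $\alpha_1<\alpha$. By (i), it is tight in $C([0,T];H^{-d-2})$. A set that is bounded in the first space and relatively compact in the second is relatively compact in $C^\gamma([0,T];H^{-\alpha})$, by interpolation. This gives tightness, and (i) identifies the limit.
\end{proof}

\subsection{Proof of Theorem \ref{thm:dirac}: Point masses}\label{sec:dirac}
Let $\Phi=\Phi_\infty$, $\omega(s)=\min(1,s^{-d/2})$ and $\ell_n=\int_0^{n^2}\omega$. Thus $\ell_n\sim2\log n$ if $d=2$, and $\ell_n$ converges if $d\ge3$. By \eqref{eq:bracket} and Jensen's inequality,
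\begin{equation}\label{eq:omega}
\E\Big|\int\langle q_sF_s,W(\mathrm ds)\rangle\Big|^2\lesssim\int\omega(s)\int q_s(x)\,\E|F_s(x)|^2\dd x\dd s .
\end{equation}
Define the random vector $Z_\tau$ by $v\cdot Z_\tau=\int_0^\tau\langle q_s\Phi v,W(\mathrm ds)\rangle$. By \eqref{eq:backward},
\[
n\big(\widehat{\theta^n_t}(\xi)-\widehat q_t(\xi)\big)-i\xi\cdot Z_{n^2t}\,\widehat q_t(\xi)=\int_0^{n^2t}\langle q_sF^n_s,W(\mathrm ds)\rangle,
\]
where $F^n_s=n\nabla u^{\xi/n}_{s,n^2t}-\widehat q_t(\xi)\Phi(s,\cdot)i\xi$. \textbf{Lemma \ref{lem:twoscale}} gives $\E|F^n_s|^2\lesssim|\xi|^2$ and, for fixed $\xi$,
\[
\int q_s\,\E|F_s^n|^2\dd x\lesssim_\xi\sum_k\epsilon^k_n(t-s/n^2)+s/n^2 .
\]
For small $\delta>0$, the right side is $o(1)+O(\delta)$ uniformly in $s\le\delta n^2$. Moreover $\int_{\delta n^2}^{n^2/\delta}\omega=o(\ell_n)$. By \eqref{eq:omega}, the stochastic integral above has second moment $o(\ell_n)$ for each $\xi$, and $O(|\xi|^2\ell_n)$ uniformly in $\xi$. Also $\E|Z_{n^2t}-Z_{n^2}|^2=o(\ell_n)$. Dominated convergence gives
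\begin{equation}\label{eq:diracexp}
\E\big\|n(\theta^n_t-q_t)+Z_{n^2}\cdot\nabla q_t\big\|_{H^{-\alpha}}^2=o(\ell_n).
\end{equation}

Let $d\ge3$. By \eqref{eq:omega}, $Z_\tau$ converges in $L^2(\Omega)$ to a vector $Z$. The first chaos of $v\cdot Z$ has variance $\int v^*R(\eta)v/\lambda(\eta)\db\eta$, which is positive for $v\ne0$. The random probability measure $\theta_s$ has mean $q_s$, so $(\widehat\theta_s(\eps v)-1)/(i\eps)\to\int v\cdot x\,\theta_s(\mathrm dx)$ in $L^2(\Omega)$ as $\eps\to0$. By \eqref{eq:chaos}, the chaos kernels of this quotient converge pointwise to those of $v\cdot Z$ restricted to $t_1<s$. Thus $\int x\,\theta_s(\mathrm dx)=\E[Z\,|\,\cF_{0,s}]\to Z$. With \eqref{eq:diracexp}, this proves (i).

Let $d=2$ and $v\in\R^2$. By scaling, the bracket of $v\cdot Z_\tau$ accumulated over $[4^j,4^{j+1}]$ is that of $I^\infty_{2^j}(g)$, with $g_s=\mathbf 1_{[1,4]}(s)q_sv$ and $T=4$. By \textbf{Lemma \ref{lem:clt}}, it converges in $L^1(\Omega)$ as $j\to\infty$ to
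\[
\int_1^4\!\!\int e^{-2D|\beta|^2s}\,v^*\cV(\beta)v\db\beta\dd s=\frac{\log4}{8\pi D}\,v^*\bar\cV v .
\]
The interval $[0,n^2]$ contains $\log_2n+O(1)$ such blocks. The bracket of $v\cdot Z_{n^2}/\sqrt{\log n}$ therefore converges in $L^1(\Omega)$ to $v^*\bar\cV v/(4\pi D)$. The martingale central limit theorem and \eqref{eq:diracexp} prove (ii). \qed

\subsection{Proof of Theorem \ref{thm:zero}: No molecular diffusion}\label{sec:zero}
By Fatou's lemma, \textbf{Proposition \ref{prop:trunc}} and \eqref{eq:Uvar},
\[
\liminf_n\E\|\cX_n(t)\|_{H^{-\alpha}}^2\ge\E\|\cU_N(t)\|_{H^{-\alpha}}^2\ge c\sum_{1\le k<N}\Tr\Sigma_k,
\]
with $c>0$ independent of $N$. This proves (ii).

From now on $\Tr\Sigma<\infty$. We enlarge $r$ so that $|R(\eta+a)|+|\nabla^2\Rd(\eta+a)|\le r(\eta)$ whenever $|a|\le1$. For a function $h\ge0$, put
\[
\Pi^0_th=e^{-\lambda t}h,\qquad\Pi^k_th(a)=\int h(b)p^k_t(b,a)\db b,\qquad\Pi_t=\sum_{k\ge0}\Pi_t^k .
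\]
Note that $p_t(b,0)\uparrow\Gamma(b)$ as $t\to\infty$, since $\lambda(0)=0$.

\begin{lemma}\label{lem:bounded}
The quantities $\Pi_t[r(\cdot-c)](a)$, $p_t(b,a)$ and $\Gamma(b)$ are bounded uniformly in all their arguments.
\end{lemma}

\begin{proof}
We first show that $\Gamma$ is integrable on a ball $B$ centered at the origin. If the noise is incompressible, then $\Gamma=0$. Otherwise let $\psi(\eta)=\int\Tr R(b)\,K(b,\eta)\db b$. This is a finite sum of convolutions of an $L^1$ and an $L^\infty$ function, so it is continuous. Also $\psi(0)=\int\Tr R\,\Rd/\lambda\db b>0$. Since $K\Gamma\le\Gamma$, we have $\int\psi\Gamma\db\eta\le\Tr\Sigma<\infty$, and the claim follows.

Choose a smooth $h\ge0$ supported in $B$, with $h(0)>0$ and $H=\int h(b)e_b\db b\ge0$. Temporarily take $\kappa>0$, keeping $R$ fixed. The function $f_c=\Pi_t[h(\cdot-c)]$ is integrable. It is also continuous: each $\Pi^k_t[h(\cdot-c)]$ is continuous by the convolution argument above, and the series converges uniformly by \textbf{Lemma \ref{lem:kernel}}.

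By \textbf{Theorem \ref{thm:LJR}}, the continuous function $b\mapsto\E[u^b_{0,t}(z)\overline{u^b_{0,t}(0)}]$ is positive definite and equals $1$ at $b=0$. It is thus the characteristic function of a probability measure $\mathsf T_t(z,\cdot)$. By \eqref{eq:chaos},
\[
F_c(z):=\int f_c(a)e_a(z)\db a=\int h(b-c)\,\E\big[u^b_{0,t}(z)\overline{u^b_{0,t}(0)}\big]\db b=\int He_c\dd\mathsf T_t(z,\cdot).
\]
Hence $|F_c|\le F_0$. Since $F_0\ge0$ and $f_0$ is bounded and continuous, $\int F_0=f_0(0)$. Therefore
\[
f_c(a)\le\|F_c\|_1\le f_0(0)\le h(0)+\int h\,\Gamma\db b .
\]
Here $\Gamma$ may be taken at $\kappa=0$, because $K$ increases as $\kappa$ decreases. By \eqref{eq:chaos}, so does each $p_t^k$. Letting $\kappa\downarrow0$ gives the same bound for $\kappa=0$.

The function $r$ is dominated by a combination of translates of $h$ with summable coefficients, so the first assertion follows. Decomposing at the first jump,
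\[
p_t(b,a)=\int_0^t\lambda(b)e^{-\lambda(b)(t-s)}\,\Pi_s[K(b,\cdot)](a)\dd s .
\]
As $K(b,\cdot)\le r(\cdot-b)/2D$, this bounds $p_t$, and hence $\Gamma$.
\end{proof}

\begin{lemma}\label{lem:cesaro}
We have $\tau^{-1}\int_0^\tau\langle\Pi_sr,r\rangle\dd s\to0$ as $\tau\to\infty$.
\end{lemma}

\begin{proof}
Let $\mathcal N=\{R\ne0\}$, a symmetric set of positive measure. By Fubini's theorem, $K(b,a)>0$ for almost every pair $(b,a)$ with $a-b\in\mathcal N$.

Suppose that the noise is compressible, and let $G=\int_0^\infty\Pi_sr\dd s$. By \textbf{Lemma \ref{lem:kernel}}, $(\lambda G)(a)=\sum_{k\ge0}\int r(b)K^k(b,a)\db b$. Consequently
\[
(\lambda G)(a)\ge\int(\lambda G)(\eta)K(\eta,a)\db\eta,\qquad\int G\Rd\db\eta=\int r\Gamma\db\eta<\infty .
\]
Let $E=\{G=\infty\}$. The first relation shows that $\mathbf 1_E*\mathbf 1_{\mathcal N}=0$ a.e.\ outside $E$. The same is then true of $\mathbf 1_E*\mathbf 1_{\mathcal N}*\mathbf 1_{\mathcal N}$. Since $\mathbf 1_{\mathcal N}*\mathbf 1_{\mathcal N}>0$ near the origin, $E$ is either null or of full measure. The second relation excludes full measure. Thus $\tau^{-1}\int_0^\tau\Pi_sr\dd s\to0$ a.e., and we conclude by \textbf{Lemma \ref{lem:bounded}} and dominated convergence.

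Suppose that the noise is incompressible. Then $b^*R(a-b)b=a^*R(a-b)a$, so $p_t$ is symmetric and $\Pi_t$ is a symmetric sub-Markov semigroup on $L^2$. By the spectral theorem, $\Pi_sr$ converges in $L^2$ to some $\pi$ with $\Pi_1\pi=\pi$. Then
\[
0=\int\pi(\pi-\Pi_1\pi)\db a\ge\frac12\iint p_1(b,a)|\pi(a)-\pi(b)|^2\db a\db b .
\]
So almost every $\eta\in\mathcal N$ is a period of $\pi$. As $\pi\in L^2$, it follows that $\pi=0$.
\end{proof}

We can now bound the tail of the chaos series. Let $|a|,|b|\le1$ and $k\ge2$. Decomposing at the first and the last jump, and using $K(b,\cdot)\le r/2D$, we get
\[
p^k_t(b,a)\le\frac1{2D}\int_0^t\!\!\int\Pi_s^{k-2}r(\eta)\;\eta^*R(\eta-a)\eta\db\eta\dd s .
\]
Writing $\eta=(\eta-a)+a$ and using Taylor's formula, we have
\begin{gather*}
\eta^*R(\eta-a)\eta\le2\Rd(\eta-a)+2|a|^2r(\eta),\\
\Rd(\eta-a)+\Rd(\eta+a)\le2\Rd(\eta)+|a|^2r(\eta).
\end{gather*}
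The function $\Pi_s^{k-2}r$ is even. We may therefore replace $\eta^*R(\eta-a)\eta$ by $2\Rd(\eta)+3|a|^2r(\eta)$ in the integral. By \textbf{Lemma \ref{lem:kernel}},
\[
\int_0^\infty\!\!\int\Pi_s^{k-2}r\;\Rd\db\eta\dd s=\int r(\eta)K^{k-1}(\eta,0)\db\eta .
\]
Summing over $k>N\ge1$, we find
\[
\sum_{k>N}p^k_t(b,a)\le\delta_N+C|a|^2\int_0^t\langle\Pi_sr,r\rangle\dd s,\qquad\delta_N:=\frac1D\int r(\eta)\sum_{k\ge N}K^k(\eta,0)\db\eta .
\]
Here $\delta_N\to0$, because $\Gamma$ is bounded. For fixed $\xi$ and $\beta$, \textbf{Lemma \ref{lem:cesaro}} gives
\[
\limsup_n\ \sup_{t\le T}\ \sum_{k>N}p^k_{n^2t}(\xi/n,\beta/n)\le\delta_N .
\]
These sums are uniformly bounded by \textbf{Lemma \ref{lem:bounded}}. Hence \eqref{eq:var} and \eqref{eq:doob} give the bound in (i) and, by the reverse Fatou lemma,
\[
\limsup_n\E\sup_{t\le T}\|\cX_n^{>N}(t)\|_{H^{-\alpha}}^2\lesssim\delta_N\|\varphi\|_2^2 .
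\]
Together with \textbf{Proposition \ref{prop:trunc}} and \eqref{eq:Uapprox} with $\varphi_L=\varphi$, this proves (i). \qed

\subsection{Isotropic fields and optimality}\label{sec:iso}

\begin{proof}[Proof of Proposition \ref{prop:iso}]
Let $A=2DI_d-Q$. Since $Q$ has a spectral density, $A$ is positive definite off the origin and tends to $2DI_d$ at infinity. We have $Q\in L^2$ and $|A_N-A_L|\le2|Q|$. Hence $w$ is well defined, and Hardy's inequality shows that $w-1\in L^2(\{|z|>1\})$, uniformly in $\kappa\in[0,1]$. An isotropic matrix field $M$ has divergence
\[
\Big(M_L'+\frac{d-1}{|z|}(M_L-M_N)\Big)z^\circ .
\]
So $\nabla\cdot(Aw)=0$ off the origin.

Suppose that $w\in L^1_{\rm loc}$. Against a test function, the flux of $Aw$ through the sphere of radius $s$ is $O(s^dw(s))$. This tends to zero along a sequence $s\downarrow0$. Hence $\nabla\cdot(Aw)=0$ on $\R^d$, and so
\[
2D\Delta(w-1)=\nabla^2:\big(Q+Q(w-1)\big).
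\]
The function $\widetilde\Gamma=\widehat{w-1}\in L^\infty+L^2$ therefore satisfies $\widetilde\Gamma=K(\cdot,0)+K\widetilde\Gamma$. It is bounded, because $R\in L^1\cap L^\infty$. Iterating,
\[
\sum_{k=1}^NK^k(\cdot,0)=\widetilde\Gamma-K^N\widetilde\Gamma\le2\|\widetilde\Gamma\|_\infty,
\]
and so $\Tr\Sigma<\infty$.

If $\kappa>0$, then $w=|z|^{o(1)}$ at the origin, so $w-1\in L^2$ and the above applies. Now $K^N\widetilde\Gamma\to0$, so $\Gamma=\widetilde\Gamma$. Plancherel's identity gives $\Sigma=\int Q(w-1)$.

If $\kappa=0$ and $w\notin L^1_{\rm loc}$, we indicate the dependence on $\kappa>0$ by a subscript and use
\[
\Tr\Sigma\ge\int(w_\kappa-1)\Tr Q\dd z .
\]
The integral outside a small ball stays bounded as $\kappa\downarrow0$. Inside the ball $\Tr Q$ is bounded below by a positive constant, and $w_\kappa\to w$ pointwise off the origin. Fatou's lemma gives $\Tr\Sigma=\infty$.

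Finally consider \eqref{eq:kraichnan} with $\kappa=0$, so that $A(z)=\int(1-\cos(\eta\cdot z))R(\eta)\db\eta$. Replacing $\langle\eta\rangle$ by $|\eta|$ changes $A$ by $O(|z|^2)$ and makes it homogeneous of degree $\zeta$. The solenoidal part of the homogeneous field is divergence-free, so it has $M_N=(1+\frac\zeta{d-1})M_L$. The potential part is a Hessian, so it has $M_L=(1+\zeta)M_N$. Their traces are in the ratio $(1-\wp):\wp$. Thus, for some $c>0$,
\[
A_L(s)=c(1+\wp\zeta)s^\zeta+O(s^2),\qquad(d-1)A_N(s)=c\big(d-1+(1-\wp)\zeta\big)s^\zeta+O(s^2),
\]
the second formula being unnecessary when $d=1$. Near $s=0$ it follows that
\[
s^{d-1}w(s)\asymp s^{\mu-1},\qquad\mu=1-\zeta+\frac{d-1+(1-\wp)\zeta}{1+\wp\zeta}=\frac{d-\wp\zeta^2}{1+\wp\zeta}.
\]
This is integrable exactly when $\wp<d/\zeta^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
(a) By \eqref{eq:var}, replacing $\varphi$ by $\varphi_L$ decreases the variance of each chaos of each Fourier mode. \textbf{Proposition \ref{prop:trunc}} and monotone convergence show that $\liminf_n\E|\hX_n(t,\xi)|^2$ is at least the right side of \eqref{eq:Uvar} with $N=\infty$. For $|\xi|\le1$, the time integral there is $\gtrsim\langle\beta\rangle^{-2}$. Under either hypothesis, $\int_{|\xi|\le1}\xi^*\cV(\beta-\xi)\xi\db\xi\gtrsim1$ for large $|\beta|$. Fatou's lemma proves (a).

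(b) Let $\chi\in C_c^\infty$ satisfy $\chi\bar\theta_T\ne0$, or let $\chi=1$. Keeping only the noise in $[T-h,T]$, we get
\[
\E\big\|\chi(\cU(T)-\cU(T-h))\big\|_{H^{-\alpha}}^2\ge\int\langle\xi\rangle^{-2\alpha}\int_0^h\big\|V_{\rm eff}\big(\bar\theta_{T-s}\nabla P_s(\chi e_\xi)\big)\big\|_2^2\dd s\db\xi .
\]
We restrict the integral to $1\le h|\xi|^2\le2$. There, uniformly in space,
\[
\nabla P_s(\chi e_\xi)=e^{-D|\xi|^2s}e_\xi\,\big(i\xi\chi+O(1)\big).
\]
In the compressible case $\cV\ge\Sigma\ne0$, so the right side is $\gtrsim h^{\alpha-d/2}$. In the incompressible case we take $\chi=1$ and use $\xi^*R_0(\beta-\xi)\xi=\beta^*R_0(\beta-\xi)\beta$. The right side is then $\gtrsim h^{\alpha-d/2+1}$.

If $\chi\,\cU$ belonged to $C^\gamma([0,T];H^{-\alpha})$ with positive probability, the Gaussian zero-one law and Fernique's theorem would make the left side $O(h^{2\gamma})$. Letting $h\downarrow0$ proves (b).
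\end{proof}

\end{document}
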